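\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}{Corollary}
\renewcommand{\thecorollaryalph}{\Alph{corollaryalph}}
\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}\def\NN{{\mathbb N}}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cI{{\cal I}}\def\cN{{\cal N}}\def\cP{{\cal P}}
\def\diam{\operatorname{diam}}\def\supp{\operatorname{supp}}

\begin{document}
\title{Stable continua without horseshoes:\\ what the entropy formula gives for $C^1$ diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a topological stable manifold theorem for $C^1$ diffeomorphisms in any dimension, with no hypothesis on the Oseledets splitting. If the entropy of a hyperbolic measure is within an explicit distance of Ruelle's bound, then almost every point lies on stable and unstable continua of sub-exponentially varying size. Under Pesin's entropy formula they contract at the Lyapunov rates. In every dimension at least four, we then construct a hyperbolic measure that satisfies the entropy formula and has a continuous Oseledets splitting on its support, but has no local stable manifolds and no hyperbolic periodic orbit or horseshoe near its support.
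\end{abstract}
\tableofcontents

\section{Introduction}

For a $C^{1+\alpha}$ diffeomorphism, non-zero Lyapunov exponents determine much of the dynamics. A hyperbolic measure has stable and unstable manifolds almost everywhere \cite{P76}. It is approximated by hyperbolic periodic orbits, and by horseshoes if its entropy is positive \cite{Ka80,KH}. An invariant volume satisfies the entropy formula \cite{P77}. In class $C^1$, Pugh \cite{Pu} found a hyperbolic orbit without invariant manifolds. Bonatti, Crovisier and Shinohara \cite{BCS} found hyperbolic measures, of zero entropy, whose stable and unstable sets are points.

The main positive results in class $C^1$ assume an invariant geometric structure. Under domination, one has stable manifolds \cite{ABC}, horseshoes \cite{Ge} and the entropy formula \cite{ST}. Cao, Mi and Zou \cite{CMZ24,CMZ25} replaced domination by a continuous invariant splitting on a \emph{neighborhood} of the support, and recovered stable manifolds, closing and horseshoes; see \cite{BLT,Long} for later developments. With no such structure, Feng, Gao, Huang and Lian \cite{FGHL} bounded the Hausdorff dimension of local stable sets from below in terms of entropy. That bound does not produce connected stable sets.

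Domination can be checked on the support of the measure. The hypothesis of \cite{CMZ25} involves orbits that the measure does not see. This leads to the following question.
\begin{center}
\emph{How much of the $C^1$ theory follows from the measure itself, that is,\\ from its entropy, its exponents and its Oseledets splitting?}
\end{center}
We give one positive and one negative answer.
\begin{itemize}
\item[\bf (I)] Large entropy alone gives stable and unstable continua, with the exponential and sub-exponential estimates of Pesin's theorem (Theorem~\ref{A}). This follows from a dimension bound for Bowen balls, valid for all hyperbolic measures of saddle type (Theorem~\ref{B}).
\item[\bf (II)] In dimension at least four, the entropy formula and continuity of the splitting on the support, even together, give neither stable manifolds, nor Katok's closing lemma, nor horseshoes (Theorem~\ref{C}).
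\end{itemize}

For (I), we run Ruelle's covering argument \cite{Ru} at a scale that first decreases and then increases, over time windows of the shape used by Young \cite{Yo}. This change of scale costs nothing in the count of orbits. Hence a Bowen ball that is large at the smallest scale must be paid for by a loss of entropy. Continua then come from an argument going back to Ma\~n\'e \cite{Ma} and Kato \cite{Kato}.

For (II), we start from a Cantor set with thin gaps, as in Bowen's $C^1$ horseshoe \cite{Bo}, and let an aperiodic substitution act on it. A contracting coordinate records every deviation from the substitution, and the record is later used to expel the orbit. To perform these operations in class $C^1$, we slow down a flow near a singular set, a device familiar from \cite{Ka79,Oh}.

\section{Statement of main results}

Let $M$ be a closed Riemannian manifold of dimension $d$ and $f\in{\rm Diff}^1(M)$. Let $\mu$ be an ergodic measure with Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. We say that $\mu$ is of \emph{saddle type} if the exponents are non-zero and both signs occur. In that case, let $\lambda^u>0$ be the smallest positive exponent and $-\lambda^s<0$ the largest negative one. Put
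\[
\Lambda=\min\Big\{\sum_{\lambda_i>0}\lambda_i,\ \sum_{\lambda_i<0}|\lambda_i|\Big\},
\qquad
D=\big(\Lambda-h_\mu(f)\big)\Big(\frac1{\lambda^u}+\frac1{\lambda^s}\Big).
\]
Ruelle's inequality gives $D\ge0$. If $\mu$ satisfies Pesin's entropy formula $h_\mu(f)=\sum_{\lambda_i>0}\lambda_i$, then $D=0$. Throughout, balls are closed.

\subsection{Stable and unstable continua}

Let $W^s_\delta(x)$ be the connected component of $x$ in
\[
\Gamma^+_\delta(x)=\{y: d(f^ny,f^nx)\le\delta\ \text{ for all } n\ge0\}.
\]
Define $W^u_\delta(x)$ in the same way for $f^{-1}$.

\begin{theoremalph}\label{A}
Let $f\in{\rm Diff}^1(M)$ and let $\mu$ be an ergodic measure of saddle type with $D<1$. For every $\varepsilon>0$ there are $\delta>0$ and positive Borel functions $r,A$ such that the following hold for $\mu$-almost every $x$.
\begin{enumerate}[(1)]
\item The continua $W^s_\delta(x)$ and $W^u_\delta(x)$ have diameter at least $r(x)$.
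\item For every $n\ge0$,
\begin{align*}
\diam f^n(W^s_\delta(x))&\le A(x)\,e^{-((1-D)\lambda^s-\varepsilon)n},\\
\diam f^{-n}(W^u_\delta(x))&\le A(x)\,e^{-((1-D)\lambda^u-\varepsilon)n}.
\end{align*}
\item $\log r(f^nx)=o(|n|)$ and $\log A(f^nx)=o(|n|)$ as $n\to\pm\infty$.
\end{enumerate}
Moreover, for almost every $x$, every continuum $C\ni x$ with $\diam f^n(C)\to0$ satisfies
\[
\limsup_{n\to+\infty}\frac1n\log\diam f^n(C)\le-(1-D)\lambda^s,
\]
and likewise for $f^{-1}$.
\end{theoremalph}

If there is only one positive exponent, then $D<1$ as soon as $h_\mu(f)>(\lambda^u)^2/(\lambda^u+\lambda^s)$. So under strong dissipation a small fraction of Ruelle's bound suffices. The theorem also limits the entropy of examples like those of \cite{BCS}.

\begin{corollaryalph}\label{cor}
Let $\mu$ be ergodic of saddle type. If $\supp\mu$ is totally disconnected and has a basis of attracting neighborhoods, then
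$h_\mu(f)\le\Lambda-\lambda^u\lambda^s/(\lambda^u+\lambda^s)$.
\end{corollaryalph}

\subsection{Dimension of Bowen balls}

\begin{theoremalph}\label{B}
Let $f\in{\rm Diff}^1(M)$ and let $\mu$ be ergodic of saddle type. For every $\varepsilon>0$ there is $\delta>0$ such that, for $\mu$-almost every $x$, the set
$\{y: d(f^ny,f^nx)\le\delta\text{ for all }n\in\ZZ\}$
has upper box dimension at most $D+\varepsilon$.
\end{theoremalph}

\subsection{Absence of stable manifolds and horseshoes}

\begin{theoremalph}\label{C}
On every closed manifold of dimension $d\ge4$ there are a $C^1$ diffeomorphism $f$, an ergodic measure $\mu$ of saddle type and a compact neighborhood $\cN$ of $\supp\mu$ with the following properties.
\begin{enumerate}[(1)]
\item The measure satisfies the entropy formula $h_\mu(f)=\sum_{\lambda_i>0}\lambda_i>0$.
\item There is a continuous invariant splitting $T_{\supp\mu}M=E\oplus F$ such that the exponents of $\mu$ are positive along $E$ and negative along $F$.
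\item Every non-empty compact invariant subset of $\cN$ contains a non-hyperbolic fixed point. In particular, $\cN$ contains no hyperbolic periodic orbit and no horseshoe.
\item There is $\delta>0$ such that, for $\mu$-almost every $x$, the set $\Gamma^+_\delta(x)$ contains no $C^1$ disk that has $x$ in its interior and tangent space $F(x)$ at $x$.
\end{enumerate}
\end{theoremalph}

Thus Theorems A, B and C of \cite{CMZ25} become false if their splitting is assumed only on the support. Since $D=0$ in this example, the continua in Theorem~\ref{A} cannot be replaced by manifolds.

We do not know whether the constant $1$ in Theorem~\ref{A} is optimal. The example is not volume preserving, and our construction does not cover $d=2,3$.

\section{Bowen balls at typical points}\label{S3}

For an integer $t\ge1$, let $m_t=\lceil t/\lambda^s\rceil$, $n_t=\lceil t/\lambda^u\rceil$ and $b_t=m_t+n_t$. Put
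\[
I_t=\{-m_t,\dots,n_t\},\qquad B_t(x,\delta)=\{y:d(f^ky,f^kx)\le\delta\text{ for all }k\in I_t\}.
\]

\begin{proposition}\label{cover}
For every $D'>D$ there are $\delta>0$ and a Borel function $T:M\to\NN$ such that, for $\mu$-almost every $x$:
\begin{enumerate}[(1)]
\item $T(f^kx)=o(|k|)$ as $k\to\pm\infty$;
\item for every $t\ge T(x)$, the set $B_t(x,\delta)$ is covered by at most $e^{D't}$ balls of radius $e^{-t}$.
\end{enumerate}
\end{proposition}

Theorem~\ref{B} follows at once. The proposition is symmetric in $f$ and $f^{-1}$, so we may assume that $\Lambda$ is the sum of the positive exponents. Let $d_u$ be their number, write $h=h_\mu(f)$, and let $L\ge2$ be a Lipschitz constant for $f$ and $f^{-1}$.

\subsection{Typical windows}

Fix $\varepsilon>0$ with
\begin{equation}\label{eps}
(\Lambda-h+5\varepsilon)(1/\lambda^u+1/\lambda^s)<D'.
\end{equation}
For $q\ge1$, let $\sigma_i(x)$ be the singular values of $D_xf^q$, and set
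\[
\varphi^s(x)=\sum_i\log^+\big(e^{q\lambda^s}\sigma_i(x)\big),\qquad
\varphi^u(x)=\sum_i\log^+\big(e^{-q\lambda^u}\sigma_i(x)\big).
\]
In exponential charts, $f^q$ differs from its derivative by $o(r)$ on balls of radius $r$, uniformly. Covering an ellipsoid by balls, we obtain a constant $C_d$, depending only on $d$, and $r_q>0$ with the following property.
\begin{itemize}
\item[($*$)] For $c\in M$ and $r\le r_q$, the set $f^qB(c,r)$ is covered by at most $C_de^{\varphi^s(c)}$ balls of radius $e^{-q\lambda^s}r$. It is also covered by at most $C_de^{\varphi^u(c)}$ balls of radius $e^{q\lambda^u}r$.
\end{itemize}
By Oseledets' theorem, as $q\to\infty$,
\begin{align*}
\frac1q\int\varphi^s\,d\mu&\to\sum_i(\lambda_i+\lambda^s)^+=\Lambda+d_u\lambda^s,\\
\frac1q\int\varphi^u\,d\mu&\to\sum_i(\lambda_i-\lambda^u)^+=\Lambda-d_u\lambda^u.
\end{align*}
Fix $q$ so that both errors are less than $\varepsilon$ and $\log(eC_d)\le q\varepsilon$.

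Choose a finite partition $\cP$ with $\mu(\partial\cP)=0$ and $h_\mu(f,\cP)>h-\varepsilon$. Put $\cP_t=\bigvee_{k\in I_t}f^{-k}\cP$. Choose $\delta\le r_q$ so small that $\varphi^s$ and $\varphi^u$ vary by at most $1$ over distances at most $2\delta$, and that the set $O=\{x:B(x,3\delta)\not\subset\cP(x)\}$ satisfies $\mu(O)\log\#\cP<\varepsilon$.

Let $G_t$ be the set of points $x$ such that
\begin{gather}
\sum_{k=-m_t}^{-1}\varphi^s(f^kx)\le qm_t(\Lambda+d_u\lambda^s+\varepsilon),\qquad
\sum_{k=0}^{n_t-1}\varphi^u(f^kx)\le qn_t(\Lambda-d_u\lambda^u+\varepsilon),\label{G1}\\
\#\{k\in I_t:f^kx\in O\}\cdot\log\#\cP\le\varepsilon b_t,\qquad
\mu(\cP_t(x))\le e^{-(h-2\varepsilon)b_t}.\label{G2}
\end{gather}

\begin{lemma}\label{typical}
For almost every $x$ and every $\gamma>0$, we have $f^kx\in G_t$ whenever $t$ is large enough and $t\ge\gamma|k|$.
\end{lemma}

\begin{proof}
Let $\phi\in L^1(\mu)$ and let $x$ be typical. By Birkhoff's theorem, the sum of $\phi(f^ix)$ over an interval $J$ with endpoints $O(t)$ equals $\#J\int\phi\,d\mu+o(t)$. This gives the first three conditions.

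For the fourth, let $H_\ell$ be the conditional information function of $\cP$ given $f\cP\vee\dots\vee f^\ell\cP$. It converges almost everywhere to a function with integral $h_\mu(f,\cP)$. By monotone convergence, $H=\inf_{\ell\ge\ell_0}H_\ell$ has integral greater than $h-\varepsilon$ for some $\ell_0$. The chain rule gives
\[
-\log\mu(\cP_t(y))=\sum_{i\in I_t}H_{i+m_t}(f^iy)\ge\sum_{i=-m_t+\ell_0}^{n_t}H(f^iy).
\]
Now apply the first observation to $H$.
\end{proof}

\subsection{Counting orbits at a varying scale}

\begin{lemma}\label{count}
There is $C>0$ with the following property. For large $t$, the set $\bigcup_{x\in G_t}B_t(x,\delta)$ is a union of at most $Ce^{(\Lambda+2\varepsilon)b_t}$ sets, in each of which any two points $y,z$ satisfy
\[
d(y,z)\le e^{-t},\qquad d(f^ky,f^kz)\le\delta\quad\text{for all }k\in I_t.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor m_t/q\rfloor$ and $n=\lfloor n_t/q\rfloor-1$. Fix $\rho>0$ with $2\rho e^{\lambda^s+\lambda^u}L^{2q}\le\min\{\delta,1\}$. Put
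\[
(\rho_i,\varphi_i)=(\rho e^{-t-iq\lambda^s},\varphi^s)\ \text{ for }-m\le i<0,\qquad
(\rho_i,\varphi_i)=(\rho e^{-t+iq\lambda^u},\varphi^u)\ \text{ for }0\le i\le n.
\]
All radii are at most $\rho e^{\lambda^s+\lambda^u}$, and $\rho_{-m}\ge\rho e^{-q\lambda^s}$.

Cover $M$ by at most $C_0$ balls of radius $\rho_{-m}$, with $C_0$ independent of $t$. Inductively, cover the $f^q$-image of each ball of radius $\rho_i$ by balls of radius $\rho_{i+1}$, as in ($*$). Call \emph{chains} the resulting sequences of centers $(c_{-m},\dots,c_n)$. Then
\begin{equation}\label{weight}
\sum_{\text{chains}}\exp\Big(-\sum_{i=-m}^{n-1}\varphi_i(c_i)\Big)\le C_0C_d^{m+n}.
\end{equation}

Let $x\in G_t$ and $y\in B_t(x,\delta)$. Average \eqref{G1} over the residue classes modulo $q$. Since $\varphi^s,\varphi^u\ge0$, we find $a\in\{0,\dots,q-1\}$ such that
\[
\sum_{i=-m}^{n-1}\varphi_i(f^{a+qi}x)\le(\Lambda+\varepsilon)b_t+d_u(m_t\lambda^s-n_t\lambda^u)\le(\Lambda+\varepsilon)b_t+d_u\lambda^s.
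\]
Choose a chain with $f^{a+qi}y\in B(c_i,\rho_i)$ for all $i$. The times $a+qi$ lie in $I_t$, so $d(c_i,f^{a+qi}x)\le2\delta$. Hence $\varphi_i(c_i)\le\varphi_i(f^{a+qi}x)+1$.

By \eqref{weight} and the choice of $q$, at most $Ce^{(\Lambda+2\varepsilon)b_t}$ pairs $(a,\text{chain})$ occur in this way. Every time in $I_t$ is within $2q$ of some $a+qi$, and $\rho_0=\rho e^{-t}$. By the choice of $\rho$, two points with the same pair satisfy the required inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
Let $Z_t$ be the set of $x\in G_t$ for which $B_t(x,\delta)$ cannot be covered as in (2). For such $x$, choose more than $e^{D't}$ points of $B_t(x,\delta)$ at mutual distances greater than $e^{-t}$.

Let $S\subset Z_t$ be maximal subject to $x'\notin B_t(x,3\delta)$ for distinct $x,x'\in S$. The points chosen for the elements of $S$ all lie in different sets of Lemma~\ref{count}. Therefore
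\[
\#S\le Ce^{(\Lambda+2\varepsilon)b_t-D't}.
\]
The sets $B_t(x,3\delta)$, $x\in S$, cover $Z_t$. By \eqref{G2}, each of them meets at most $e^{\varepsilon b_t}$ atoms of $\cP_t$, and each atom that meets $G_t$ has measure at most $e^{-(h-2\varepsilon)b_t}$. Thus $Z_t$ is contained in a Borel set $Z_t'$ with
\[
\mu(Z_t')\le Ce^{(\Lambda-h+5\varepsilon)b_t-D't}.
\]
By \eqref{eps} this decays exponentially in $t$.

So $T_1(x)=\sup\{t:x\in Z_t'\}$ is integrable, where $\sup\emptyset=0$. Hence $T_1(f^kx)=o(|k|)$ almost everywhere. By Lemma~\ref{typical}, the same holds for $T_2(x)=\sup\{t:x\notin G_t\}$. Take $T=1+\max\{T_1,T_2\}$.
\end{proof}

\section{Stable continua of tempered size}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose $D'\in(D,1)$ with $(D'-D)\max\{\lambda^s,\lambda^u\}<\varepsilon$, and apply Proposition~\ref{cover}. Its conclusion survives when $\delta$ is decreased, so we may assume that $\delta$-balls are connected.

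The condition $D<1$ forces $h>0$. The lower local entropy at scale $\delta$ is almost everywhere constant by ergodicity, and it tends to $h$ as $\delta\to0$ by the Brin--Katok theorem \cite{BK}. So we may also assume that $\mu(\Gamma^+_\delta(x))=0$ almost everywhere, and likewise for $f^{-1}$.

After adding a constant to $T$, we have for $t\ge T(x)$:
\begin{equation}\label{conn}
\text{connected subsets of }B_t(x,\delta)\text{ have diameter at most }2e^{-(1-D')t}<\delta.
\end{equation}
Put
\[
K(x)=\big\lceil T(x)\max\{1/\lambda^s,1/\lambda^u\}\big\rceil+1,\qquad N(x)=\sup_{k\in\ZZ}\big(2K(f^kx)-|k|\big).
\]
Then $I_{T(x)}\subset[-K(x),K(x)]$. Since $K(f^kx)=o(|k|)$, the function $N$ is finite almost everywhere and $N(f^kx)=o(|k|)$. Moreover,
\begin{equation}\label{KN}
K(f^kx)\le|k|\quad\text{whenever }|k|\ge N(x).
\end{equation}
We treat $W^s_\delta$. The argument for $W^u_\delta$ is symmetric.

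\paragraph{Step 1: size.}
Let $x\in\supp\mu$ be typical, and put $N=N(x)$ and $\rho_0=\delta L^{-N}/2$. By recurrence there are arbitrarily large $n$ with $N(f^nx)\le N$. For such $n$, let $\rho\le\rho_0$ be the largest radius for which $C_n=f^{-n}B(f^nx,\rho)$ satisfies
\[
f^k(C_n)\subset B(f^kx,\delta)\quad\text{for }0\le k\le n.
\]
Balls of radius $\rho_0$ centered in $\supp\mu$ have measure bounded away from zero, whereas $\mu(\Gamma^+_\delta(x))=0$. Hence $\rho<\rho_0$ for large $n$. By maximality, for some $0\le k\le n$ the set $f^k(C_n)$ contains a point at distance $\delta$ from $f^kx$.

The choice of $\rho_0$ excludes $k\ge n-N$. Suppose that $N\le k\le n-N$. Then \eqref{KN}, applied at $x$ and at $f^nx$, gives $K(f^kx)\le\min\{k,n-k\}$. So $f^k(C_n)\subset B_{T(f^kx)}(f^kx,\delta)$, which contradicts \eqref{conn}.

Thus $k<N$, and $\diam C_n\ge\delta L^{-N}$. A Hausdorff limit of the $C_n$ is a continuum in $\Gamma_\delta^+(x)$ containing $x$. This proves (1) with $r(x)=\delta L^{-N(x)}$.

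\paragraph{Step 2: contraction.}
Let $n\ge N(x)$ and $t=\lfloor\lambda^s(n-1)\rfloor$. Then $m_t<n$, so $f^n(W^s_\delta(x))\subset B_t(f^nx,\delta)$. Also $t\ge T(f^nx)$ by \eqref{KN}. So \eqref{conn} gives
\[
\diam f^n(W^s_\delta(x))\le Ce^{-(1-D')\lambda^sn}.
\]
For $n<N(x)$ the diameter is at most $2\delta$. This proves (2) with $A(x)=C'e^{(\lambda^s+\lambda^u)N(x)}$. Item (3) follows from $N(f^kx)=o(|k|)$.

Finally, let $C\ni x$ be a continuum with $\diam f^n(C)\to0$. For each $\delta>0$ we have $f^n(C)\subset W^s_\delta(f^nx)$ for large $n$. Apply (2) along a sequence $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Otherwise $D<1$. For typical $x$ and large $n$, the set $f^{-n}(W^u_\delta(x))$ lies in any given attracting neighborhood of $\supp\mu$. Hence so does $W^u_\delta(x)$. Then $\supp\mu$ contains a non-degenerate continuum, a contradiction.
\end{proof}

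\section{An aperiodic return map}\label{S5}

We now build the return map of the example in Theorem~\ref{C}. It acts on pairs $(u,\beta)\in\RR^2\times\RR$. The point $u$ carries a word, and $\beta$ records errors.

We use the disk theorem \cite[Chapter 8]{Hi} in the following form. Two orientation preserving $C^1$ embeddings of a finite disjoint union of $k$-cubes into a connected open subset of $\RR^k$, $k\ge2$, differ by a compactly supported diffeomorphism of that subset. It can be taken smooth if the embeddings are smooth.

\subsection{A substitution on words}

Words are finite or infinite sequences in $\cA=\{0,1,2,3\}$. We write $v\preceq w$ if $v$ is a prefix of $w$. A word has \emph{level} $j$ if it begins with $0^j1$.

If $w$ has level $j\ge1$, let $\iota(w)$ be obtained by inserting the letters $1,1,1,0$ after the letters of $w$ in positions $j+1+i4^{j-1}$, for $i=1,2,3,4$ respectively. An insertion is omitted if $w$ has no letter in that position. For all other words put $\iota(w)=w$.

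Let $\cB=\{0,10,11,12,13\}$. If $\iota(w)=bv$ with $b\in\cB$, set $\Theta w=v$. Otherwise $\Theta w$ is undefined. Thus $\Theta(1av)=v$ for $a\in\cA$, and for $j\ge1$ and $|W_i|=4^{j-1}$,
\begin{equation}\label{split}
\Theta(0^j1W_1W_2W_3W_4v)=0^{j-1}1W_1\,1W_2\,1W_3\,1W_4\,0v.
\end{equation}
The map $\Theta$ is monotone: if $v\preceq w$ and $\Theta v$ is defined, then $\Theta v\preceq\Theta w$. Put $q_j=(4^{j+1}-1)/3$.

\begin{lemma}\label{words}
\begin{enumerate}[(1)]
\item If $|W|=4^j$, then $\Theta^{q_j}(0^j1Wv)=0^jv$, and the intermediate words have level less than $j$.
\item There is no infinite sequence of finite words with $w_{n+1}\preceq\Theta w_n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows by induction from \eqref{split}, since $q_0=1$ and $q_j=1+4q_{j-1}$.

For (2), by monotonicity it suffices to show that no finite word $w$ can be iterated forever. We use induction on $|w|$. If $w=0^j1Wv$ with $|W|=4^j$, then (1) gives a shorter iterate. If $w$ is a prefix of such a word $0^j1W$, use monotonicity and the fact that $0^j1W$ reaches the empty word. Otherwise $w$ begins with $0^j2$ or $0^j3$, and the iteration stops after $j$ steps.
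\end{proof}

A \emph{header} of level $j$ is a word
\[
z=0^j\,1W_1\cdots1W_i\,0,\qquad 1\le i\le4,\quad |W_1|=\dots=|W_i|=4^j.
\]
By Lemma~\ref{words}(1), $\Theta^{iq_j}z=0^{j+1}$. The earlier iterates have level at most $j$, and those of level $j$ are headers.

Put $T_j=20\cdot4^j$, so that $|\iota(z)|<T_j$. A \emph{tip} of level $j$ is a word of length $T_j$ that begins with $\iota(z)$ for some header $z$ of level $j$. A word is \emph{live} if it is a prefix of a tip.

\subsection{A planar Cantor set with thin gaps}

Let $U=[-1,1]^2$ and $\widehat U=[-5,5]^2$. For $a\in\cA$ put
\[
S_a(u)=\frac u{30}+\Big(\frac{2a-3}5,\,0\Big).
\]
The four squares $S_a\widehat U$ are disjoint, lie in the interior of $U$, and are centered on the horizontal axis.

Let $e_a$ be the four points $(\pm\frac12,\pm\frac12)$. Let $r:[0,\infty)\to[0.45,0.5)$ be smooth and increasing to $1/2$. By the disk theorem and isotopy extension, there is a smooth family of diffeomorphisms $\kappa_\theta$, supported in the interior of $U$, with
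\[
\kappa_\theta S_a(u)=r(\theta)u+e_a\quad\text{for }u\in U.
\]
We shall use a sequence $0=\theta_0\le\theta_1\le\dots\to\infty$. Write $k_n=\kappa_{\theta_n}$, $r_n=r(\theta_n)$ and $R^n_a(u)=r_nu+e_a$. We require that
\begin{equation}\label{slow1}
\|D(k_{n+1}k_n^{-1})-I\|_\infty\ \text{ is at most }1/10\text{ and tends to }0.
\end{equation}
A second slowness condition is imposed in \eqref{slow2}.

Define smooth diffeomorphisms $g_n^{(m)}$ recursively. Let $g_n^{(0)}={\rm id}$. Let $g_n^{(m+1)}=k_n$ outside $\bigcup_aS_aU$, and let $g_n^{(m+1)}S_a=R_a^ng_{n+1}^{(m)}$ on $U$. As $m\to\infty$ they converge to homeomorphisms $g_n$. Write $g=g_0$ and $g^{(m)}=g_0^{(m)}$.

For a word $w=w_0\cdots w_{n-1}$, let
\[
S_w=S_{w_0}\cdots S_{w_{n-1}},\quad R_w=R^0_{w_0}\cdots R^{n-1}_{w_{n-1}},\quad U_w=gS_wU=R_wU,\quad \widehat U_w=gS_w\widehat U.
\]
We call $U_w$ a square of \emph{stage} $n$. Its half-side $\ell_n=r_0\cdots r_{n-1}$ satisfies
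\begin{equation}\label{ell}
\ell_{n+1}\le\ell_n/2,\qquad \ell_{n+5}\ge\ell_n/64.
\end{equation}
We have $g^{(n)}=g$ outside the preimages of the squares of stage $n$. The sets $\widehat U_w$ of a given stage are disjoint, and $\widehat U_{wa}\subset{\rm int}\,U_w$.

The \emph{address} $\omega(u)$ of $u\in U$ is the longest word all of whose prefixes $w$ satisfy $u\in U_w$. Points with infinite address form a Cantor set $C$. Let $p$ be the point with address $0^\infty$. A point $u$ is \emph{upper} if $g^{-1}(u)$ lies strictly above the horizontal axis. Upper points of $U$ have finite address.

\begin{lemma}\label{Bn}
The map $B_n=g_{n+1}g_n^{-1}$ is a $C^1$ diffeomorphism supported in $U$, with $\|DB_n-I\|\le1/4$. On the Cantor set $g_ng^{-1}(C)$ its derivative is $I/(2r_n)$.
\end{lemma}

\begin{proof}
The smooth map $g_{n+1}^{(m)}(g_n^{(m)})^{-1}$ has derivative $(r_{n+m}/r_n)I$ on the $m$-th generation squares of that Cantor set. For $i<m$, on the gaps between generations $i$ and $i+1$, its derivative is $r_{n+i}/r_n$ times a value of $D(k_{n+i+1}k_{n+i}^{-1})$. By \eqref{slow1}, these maps form a Cauchy sequence in $C^1$ and satisfy the stated bound.
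\end{proof}

Hence $\phi_a=R_a^0B_0$ is a $C^1$ diffeomorphism of the plane. It equals $gS_ag^{-1}$ on $U$ and has derivative $I/2$ on $C$. For $b\in\cB$, let $\phi_b:U\to U_b$ be the corresponding composition. Its inverse deletes the prefix $b$ from the address and preserves upper points.

\subsection{Three isotopies}

For $u\in U\setminus\{p\}$, let $v(u)$ be the longest live prefix of $\omega(u)$.

\paragraph{Insertion.}
This isotopy has four consecutive phases $i=1,\dots,4$, with letters $a=1,1,1,0$. Phase $i$ acts in each set $\widehat U_w$, where $w$ has some level $j\ge1$ and length $m=j+i+i4^{j-1}$. Note that $\widehat U_w\subset U_{0^j1}$.

In the chart $R_w$, first follow the isotopy $(1-t){\rm id}+tB_m$. Then follow the affine contracting vector field whose time-one map is $R_a^m$. This field is cut off by a fixed bump function, equal to $1$ near $U$ and supported in $\widehat U$, transported by $gS_w$. On $U_w$ the result is
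\[
R_wR_a^mB_mR_w^{-1}=gS_wS_aS_w^{-1}g^{-1}.
\]
It maps $U_w$ onto $U_{wa}$, inserts $a$ in the address, preserves upper points, and has derivative $I/2$ on $C$. Let $\cI$ be the result of the four phases.

\begin{lemma}\label{ins}
Let $u\in U\setminus\{p\}$ and $u'=\cI u$.
\begin{enumerate}[(1)]
\item If $v(u')$ is a tip, then $\omega(u')=\iota(\omega(u))$, and $u'$ is upper when $u$ is.
\item In all cases, every proper prefix of $v(u')$ is a prefix of $\iota(\omega(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear if, at each phase, the current point lies either in one of the squares $U_w$ of that phase or outside all the sets $\widehat U_w$.

Otherwise, at the start of some phase it lies in $\widehat U_w\setminus U_w$, where $|w|=m$. Take the first such phase. The current address is $\iota(\omega(u))$, and it equals $w$ without its last letter. After this phase the point lies in $\widehat U_w\setminus U_{wa}$. Later phases preserve that set, since they are supported in squares of stage $m+1$. The word $wa$ is the only one-letter extension of $w$ that can be live. So $|v(u')|\le m<T_j$, and both claims follow.
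\end{proof}

\paragraph{Recording.}
Fix a smooth $\xi:U\to[0,1]$ equal to $1$ near $\partial U$ and to $0$ near $\bigcup_aS_aU$. For $|w|=n$, put $\xi_w=\xi\circ k_n^{-1}\circ R_w^{-1}$.

Define $\psi=1$ outside $U$, and $\psi(p)=0$. For any other $u$, let $v=v(u)$ and $n=|v|$, and set
\[
\psi(u)=\begin{cases}\ell_{n+1}+(\ell_n-\ell_{n+1})\,\xi_v(u)&\text{if $v$ is not a tip,}\\ \ell_n\,\xi_v(u)&\text{if $v$ is a tip.}\end{cases}
\]
This function is continuous, and smooth away from $p$. In the first case $\psi(u)\ge\ell_{n+1}$. In the second case $\psi(u)=0$ if $|\omega(u)|>n$. The second isotopy is $(u,\beta)\mapsto(u,\beta+t\psi(u))$.

\paragraph{Pushing.}
Let $V=3\chi\,\partial/\partial u_2$, where $\chi\ge0$ is smooth, supported in the interior of $\widehat U$, and equal to $1$ on $[-1,1]\times[-1,4]$. Its time-one map sends $U$ onto $[-1,1]\times[2,4]$. Let
\[
V_n=\sum_{w\text{ live},\ |w|=n}(g^{(n+1)}S_w)_*V.
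\]
Choose the following smooth functions.
\begin{itemize}
\item[---] $\nu:(0,\infty)\to[0,\infty)$ is strictly decreasing on $(0,1]$ and zero on $[1,\infty)$, with $\nu(\ell_n)=n$ and $\beta\nu'(\beta)$ bounded.
\item[---] $\eta:\RR\to[0,1]$ is supported in $(-2,1)$ and equals $1$ on $[-1,0]$.
\item[---] $\gamma\ge0$ is supported in $(0,1)$ and has integral $1$.
\end{itemize}
The third isotopy fixes $\beta$. For $\beta>0$ it moves $u$ along the time-dependent field
\[
\sum_{n\ge0}\eta(n-\nu(\beta))\,\gamma(t+n-\nu(\beta))\,V_n(u),\qquad -1\le t\le3.
\]
For $\beta\le0$ it is the identity. Its result $P_\beta$ is the composition of the time-$\eta(n-\nu(\beta))$ maps of the fields $V_n$, with larger $n$ applied first.

\begin{lemma}\label{push}
Let $u\in U\setminus\{p\}$ and $v=v(u)$.
\begin{enumerate}[(1)]
\item If $\beta\ge\ell_{|v|+1}$, then either $P_\beta u\notin U$, or $P_\beta u$ is upper and its address $w$ is a proper prefix of $v$ with $\beta\le\ell_{|w|}$.
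\item If $v$ is a tip and $\beta<\ell_{|v|+1}$, then $P_\beta u\in\widehat U_v$. If moreover $u$ is upper and $\omega(u)=v$, then $P_\beta u$ is upper and its address is a prefix of $v$.
\item If $v$ is a tip and $\beta\le\ell_{|v|+2}$, then $P_\beta u=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the squares $S_wU$ are centered on the horizontal axis. So a point above the axis that moves vertically upwards never enters one of them. Consequently, if an upper point lies outside the squares of stage $n+1$, then under the forward flow of $V_n$ it stays upper and its address can only be truncated.

For (1), choose $n\le|v|$ with $n\le\nu(\beta)\le n+1$, and let $v'\preceq v$ have length $n$. Only $V_{n+1}$, $V_n$ and $V_{n-1}$ act, in this order, and $V_n$ acts for time one. The first field preserves $U_{v'}$. The second sends $U_{v'}$ to upper points of $\widehat U_{v'}\setminus U_{v'}$. The observation above applies to the third. If $n=0$, the point has left $U$. If $n\ge1$, then $\beta\le\ell_n$ and any final address has length less than $n$.

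In (2), only $V_{|v|}$ can move $u$, and the observation applies again. In (3), no field moves $u$.
\end{proof}

\subsection{Orbits of the return map}

For $u\in U\setminus\{p\}$ and $\beta\in\RR$, put
\[
u'=\cI u,\qquad\beta'=\beta+\psi(u'),\qquad u''=P_{\beta'}u'.
\]
If $u''\in U_b$ for some $b\in\cB$, define
\[
G(u,\beta)=\big(\phi_b^{-1}u'',\ \beta'/64\big).
\]

\begin{proposition}\label{orbits}
Let $(u_n,\beta_n)_{n\ge0}$ be an infinite orbit of $G$ with $\beta_0\ge0$. Then $\beta_0=0$, every $\omega(u_n)$ has a level, and these levels are unbounded.
\end{proposition}

\begin{proof}
We have $\beta_{n+1}\ge\beta_n/64\ge0$ for all $n$. Call a step \emph{pushed} if $\beta'\ge\ell_{|v|+1}$, where $v=v(u')$. By the definition of $\psi$, a step for which $v$ is not a tip is pushed.

\paragraph{Step 1: no step is pushed.}
Call $(u,\beta)$ \emph{lost} if $u$ is upper and $0\le\beta\le\ell_{|\omega(u)|+5}$. Suppose that $G(u,\beta)=(\tilde u,\tilde\beta)$, and that either the step is pushed or $(u,\beta)$ is lost. We claim that
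\begin{equation}\label{lost}
(\tilde u,\tilde\beta)\text{ is lost, and }\omega(\tilde u)\preceq\Theta\,\omega(u).
\end{equation}

For a pushed step, this follows from Lemma~\ref{push}(1), Lemma~\ref{ins}(2) and \eqref{ell}.

Now let $(u,\beta)$ be lost and the step not pushed. Then $v$ is a tip. By Lemma~\ref{ins}(1), $u'$ is upper and $\omega(u')=\iota(\omega(u))$. There are two cases.
\begin{itemize}
\item[---] If $\omega(u')=v$, then Lemma~\ref{push}(2) applies. We get $\tilde\beta<\ell_{|v|+1}/64\le\ell_{|v|+6}$ and $|\omega(\tilde u)|<|v|$.
\item[---] If $|\omega(u')|>|v|$, then $\psi(u')=0$. Since $|\omega(u')|\le|\omega(u)|+4$, we have
\[
\beta'=\beta\le\ell_{|\omega(u)|+5}\le\ell_{|v|+2}.
\]
So $u''=u'$. We get $\tilde\beta\le\ell_{|\omega(u)|+10}$ and $|\omega(\tilde u)|\le|\omega(u)|+3$.
\end{itemize}
In both cases \eqref{lost} holds.

After a pushed step, all later states would therefore be lost. Their addresses are finite, so \eqref{lost} would contradict Lemma~\ref{words}(2). Hence no step is pushed. In particular, each $v(u_n')$ is a tip, say of level $j_n$, and $\omega(u_n)$ begins with a header of that level.

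\paragraph{Step 2: the addresses follow $\Theta$.}
Call step $n$ \emph{marked} if $\beta_n'>\ell_{T_{j_n}+2}$. At an unmarked step, Lemma~\ref{push}(3) gives $\omega(u_{n+1})=\Theta\,\omega(u_n)$.

Suppose that marked steps exist, and let $j$ be their least level. Shifting time, we may assume that step $0$ is marked and has level $j$. Let $z\preceq\omega(u_0)$ be its header, with $i\le4$ blocks. We show by induction that
\[
\Theta^nz\preceq\omega(u_n)\quad\text{for }0\le n\le iq_j.
\]
For $n<iq_j$, the word $\Theta^nz$ has level at most $j$. If its level is less than $j$, the step is unmarked and the induction continues. If its level is $j$, it is a header, so $|\iota(\Theta^nz)|<T_j$. By Lemma~\ref{push}(2), the addresses of $u_n'$ and $u_n''$ share their first $T_j-1$ letters, and the induction continues again.

At time $n=iq_j$, the address therefore begins with $0^{j+1}$, so $j_n>j$. By \eqref{ell} and the inequality $24q_j<32\cdot4^j$,
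\[
\beta_n'\ge64^{-4q_j}\ell_{T_j+2}\ge\ell_{T_j+2+24q_j}\ge\ell_{T_{j_n}+1}.
\]
This step is pushed, contrary to Step 1. So no step is marked.

\paragraph{Step 3: conclusion.}
Now each step of level $j$ is followed, within $4q_j$ steps, by a step of higher level. So there are arbitrarily large $j$ that occur as the level $j_n$ at some time
\[
n\le\sum_{i<j}4q_i\le2\cdot4^j.
\]
That step is unmarked, so
\[
\beta_0\le64^n\ell_{T_j+2}\le2^{12\cdot4^j-20\cdot4^j}.
\]
Letting $j\to\infty$ gives $\beta_0=0$.
\end{proof}

\section{The entropy formula without horseshoes}

\subsection{Realization by a $C^1$ diffeomorphism}

Let $Y(u,\beta,\tau)$ be a time-dependent vector field on $\RR^2\times\RR$, supported in $2<\tau<3$, that performs the three isotopies one after the other. It is of class $C^1$ on $\{u\ne p\}$.

Put $\Delta_j=U_{0^j}\setminus U_{0^{j+1}}$. Over $\Delta_j$, only words of length at most $T_j$ contribute to $Y$, and boundedly many contribute at each point.

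Consider the contribution of a word $w$ of length $n$ in the homothetic chart $R_w$. It is built from $B_n$, which is uniformly $C^1$-bounded by Lemma~\ref{Bn}, and from fixed smooth objects transported by $k_n$ or by
\[
R_w^{-1}g^{(n+1)}S_w=(R_a^{n-1})^{-1}k_{n-1}S_ak_n\quad\text{on }\widehat U,
\]
where $a$ is the last letter of $w$. The derivatives in $\beta$ are controlled because $\beta\nu'(\beta)$ is bounded, and $\beta$ is comparable to $\ell_n$ wherever the coefficient of $V_n$ depends on $\beta$.

By compactness there is a non-decreasing function $\Omega$, independent of the sequence $(\theta_n)$, with the following property. The contribution of $w$ to $Y$ has size at most $\ell_n\Omega(\theta_n)$ and first derivatives at most $\Omega(\theta_n)$, and $|\nabla\xi_w|\le\Omega(\theta_n)/\ell_n$.

We now fix $\theta_n\to\infty$ so slowly that \eqref{slow1} holds and
\begin{equation}\label{slow2}
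\Omega(\theta_n)\le\Omega(1)+\log(n+1).
\end{equation}
Then $Y$ is bounded, and
\begin{equation}\label{DY}
\|DY\|\le C(1+j)\quad\text{over }\Delta_j.
\end{equation}
Also, the restriction of $Y$ to $\{\beta=0\}$ extends continuously by $0$ at $u=p$.

Let $\zeta:\RR\to[0,1]$ be smooth, supported in $(1,4)$, and equal to $1$ exactly on $[2,3]$. Define $s_j\in(0,1]$ by
\[
\int_0^6\frac{d\tau}{1-\zeta(\tau)+s_j\zeta(\tau)}=6\cdot3^j.
\]
Then $3^{-j}/6\le s_j\le3^{-j}$. Put $s_{-1}=1$, and define a function $s$ on the plane as follows: $s=1$ outside $U$, $s(p)=0$, and
\[
s=s_j+(s_{j-1}-s_j)\,\xi_{0^j}\quad\text{on }\Delta_j.
\]
Thus $s=s_j$ on $U_{0^j1}$. Since $\ell_j\ge0.45^j$, we have $|\nabla s|\le C(1+j)\,1.35^{-j}$ on $\Delta_j$.

Consider the vector field
\[
X=\big(1-\zeta(\tau)+s(u)\zeta(\tau)\big)\,(Y+\partial_\tau)\quad\text{on }\RR^4.
\]
Its $(u,\beta)$-component is $sY$. By \eqref{DY} and the bounds on $s$, both $\nabla s$ and $D(sY)$ tend to $0$ uniformly as $u\to p$. Hence $X$ is a bounded $C^1$ field. Its zero set is
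\[
Z=\{p\}\times\RR\times[2,3],
\]
and $DX=0$ on $Z$. Let $\Phi$ be the time-one map of $X$.

Consider the disjoint boxes
\[
Q=\widehat U\times[-3,3]\times[-\tfrac14,\tfrac{21}4],\qquad Q_b=U_b\times[-3,3]\times[\tfrac{23}4,\tfrac{25}4]\quad(b\in\cB).
\]
Let $t_b$, $b\in\cB$, be the five numbers $0,\pm0.1,\pm0.2$. Define $f=\Phi$ near $Q$, and
\[
f(u,\beta,\tau)=\Big(\phi_b^{-1}u,\ \frac\beta{64},\ \frac{\tau-6}{64}+t_b\Big)\quad\text{near }Q_b.
\]
The sets $f(Q_b)$ are disjoint and lie in $\{|\tau|<1/4\}$, whereas $f(Q)\subset\{\tau\ge3/4\}$. By the disk theorem, $f$ extends to a compactly supported $C^1$ diffeomorphism of $\RR^4$. Put $\cN=Q\cup\bigcup_bQ_b$.

Call the points of $\bigcup_bf(Q_b)$ \emph{entrance points}. Away from $Z$, the trajectories of $X$ are reparametrized trajectories of $Y+\partial_\tau$. So along an orbit that stays in $\cN$, the $(u,\beta)$-coordinates of consecutive entrance points are related by $G$.

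\subsection{The measure}

Let $\ZZ_4$ be the $4$-adic integers with Haar measure, and give $\cA^\ZZ$ the uniform Bernoulli measure. Let $\sigma$ be the shift. For $c=\sum c_i4^i$ with infinitely many non-zero digits and $y\in\cA^\ZZ$, form the infinite word
\[
x(c,y)=(1W)^{c_0}\,0\,(1W)^{c_1}\,0\,(1W)^{c_2}\,0\cdots.
\]
Here the $c_i$ blocks $W$ in the group of index $i$ have length $4^i$. All blocks are filled, from left to right, with the letters $y_0y_1y_2\cdots$.

Let $k=k(c)$ be the index of the first non-zero digit of $c$. Applying \eqref{split} repeatedly, we find
\[
\Theta^{k+1}x(c,y)=x(c-1,\sigma y).
\]
These $k+1$ steps have levels $k,k-1,\dots,0$, and each starts from a word that begins with a header. The first header has at most three blocks, and the others have four.

Let $u$ have one of these addresses, of level $j$, and let $|\tau|<1/4$. We follow $(u,0,\tau)$ under the flow. The coordinate $u$ stays in $U_{0^j1}$, where $s=s_j$. After the insertion, $\psi$ vanishes near $u'$, so $\beta$ stays zero and there is no push. Hence after exactly $6\cdot3^j$ iterates the point is at $(u',0,\tau+6)$. One more iterate takes it to
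\[
(\phi_b^{-1}u',\,0,\,\tau/64+t_b).
\]

Let $b_{-1},b_{-2},\dots$ be the prefixes deleted at the past steps of $(c,y)$. Put
\[
\pi(c,y)=\Big(u,\ 0,\ \sum_{n\ge1}64^{1-n}t_{b_{-n}}\Big),\qquad\omega(u)=x(c,y).
\]
The first coordinate determines $c$ and $(y_n)_{n\ge0}$, and the last determines $(y_n)_{n<0}$. So $\pi$ is injective on a set of full measure.

The map $\pi$ conjugates $(c,y)\mapsto(c-1,\sigma y)$ to the first return of $f$ to the image of $\pi$. Indeed, the intermediate entrance points have headers with four blocks, so they are not in that image. The return time is $\sum_{j=0}^{k(c)}(6\cdot3^j+1)$. The event $k\ge j$ has probability $4^{-j}$, so the mean return time is
\[
\bar R=\sum_{j\ge0}4^{-j}(6\cdot3^j+1)=\frac{76}3.
\]
The product of the odometer and the Bernoulli shift is ergodic and has entropy $\log4$. Spreading its measure along the returns and normalizing gives an ergodic $f$-invariant measure $\mu$. By Abramov's formula,
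\begin{equation}\label{ent}
h_\mu(f)=\frac{\log4}{\bar R}.
\end{equation}
The support of $\mu$ lies in $\{\beta=0\}\cap{\rm int}\,\cN$.

\subsection{Proof of Theorem~\ref{C}}

We first treat $d=4$, placing the construction in a chart.

\paragraph{Items (1) and (2).}
On $\{\beta=0\}$ define the continuous splitting
\[
E={\rm span}(\partial_{u_1},\partial_{u_2}),\qquad F={\rm span}(\partial_\beta,\ Y+\partial_\tau).
\]
Near a typical trajectory, the time change depends only on $\tau$, and $Y$ is the insertion field, which does not involve $\beta$. So $D\Phi$ preserves $E$, the vector $\partial_\beta$, and the direction of $X$. On the boxes $Q_b$ and their images we have $Y=0$, and $Df$ preserves $E$ and $F$ there too. Thus the splitting is invariant almost everywhere, and hence on $\supp\mu$ by continuity.

From one entrance point to the next, the derivative on $F$ is $I/64$. On $E$ it is $2\cdot2^{-4}I$ for a step of level $j\ge1$, and $4I$ for a step of level $0$. The mean of $k(c)$ is $1/3$. So the exponents, each of multiplicity two, are
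\[
\frac{(2-3\cdot\frac13)\log2}{\bar R}=\frac{\log2}{\bar R}\ \text{ on }E,\qquad
-\frac{\frac43\log64}{\bar R}=-\frac{8\log2}{\bar R}\ \text{ on }F.
\]
Together with \eqref{ent}, this proves (1) and (2).

\paragraph{Item (3).}
Let $K\subset\cN$ be a minimal set. Suppose first that $K\subset Q$. Then $\tau$ is non-decreasing along its orbits, hence constant by recurrence. So $K\subset Z$.

Otherwise, an orbit in $K$ passes through entrance points $(u_n,\beta_n,\tau_n)$, $n\in\ZZ$. The sequence $\beta_n$ is bounded and satisfies $\beta_{n+1}\ge\beta_n/64$. So $\beta_n\ge0$ for all $n$. By Proposition~\ref{orbits}, the levels of the addresses $\omega(u_n)$ are unbounded. At a step of level $j$, the orbit has a point with $\tau\in[2,3]$ during the passage. In the proof of that proposition we saw that there is no push, so this point has $u\in U_{0^j1}$. Hence $K$ meets $Z$.

Every point of $Z\cap\cN$ is a fixed point with derivative $I$. This proves (3).

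\paragraph{Item (4).}
Take $\delta<1/2$ smaller than the distance from $\supp\mu$ to the complement of $\cN$. Let $x$ be typical, and suppose that $\Gamma_\delta^+(x)$ contains a disk as in (4).

After iterating, we may assume that $x$ is an entrance point, so that $F(x)={\rm span}(\partial_\beta,\partial_\tau)$. The disk then contains a point $y=(u,\beta,\tau)$ with $u\in U$, $\beta>0$ and $|\tau|<1/4$. The orbit of $y$ stays in $\cN$ and visits the boxes $Q_b$ whenever the orbit of $x$ does. So $(u,\beta)$ has an infinite $G$-orbit. This contradicts Proposition~\ref{orbits}.

\medskip
For $d>4$, multiply the local map by $y\mapsto y/64$ on $[-1,1]^{d-4}$ before applying the disk theorem, and add the new directions to $F$. All four arguments are unchanged. \qed

\end{document}
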